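\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\parts}{\operatorname{par}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ds}{\mbox{-}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\C}{\mathsf{C}}

\title{\bf Multiplying Laguerre series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Taylor's product rule for the Laguerre series of sets
of factorizations on disjoint alphabets. We show that the rule is forced by the
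special case in which nothing is forbidden, where it reads
$e^{t(p+q)}=e^{tp}e^{tq}$. The proof uses only the definitions and the geometric
series. Gessel's formula for Carlitz words, from which the rule was first
derived, becomes a corollary. We also recover Taylor's generating function for
words avoiding a vincular pattern of ones.
\end{abstract}

\section{Introduction}

In how many ways can the letters of ``BANANA'' be ordered so that equal letters
are never side by side? Write down one polynomial for the B, one for the two N's
and one for the three A's, multiply them, and integrate:
\[
\int_0^\infty e^{-t}\, t\left(\frac{t^2}{2}-t\right)
\left(\frac{t^3}{6}-t^2+t\right)dt=10 .
\]
This answer is an instance of a formula of Gessel \cite{Gessel}. Taylor
\cite{Taylor} found a general rule behind it: conditions imposed on disjoint
sets of letters can be combined by multiplying suitable series. Our purpose is
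to give a simpler proof of that rule.

We keep the terminology of \cite{Taylor}. A \emph{word} on an alphabet $S$ is a
finite sequence of letters of $S$, and a \emph{subword} is a block of
consecutive letters. A \emph{factorization} on $S$ is a finite list
$\phi=(\phi_1)\cdots(\phi_k)$ of nonempty words, called its \emph{parts}. We
write $\parts(\phi)=k$, and $\len(\phi)$ for the total number of letters. Words
are regarded as the factorizations with at most one part, the empty word having
none.

For $U\subseteq S$, the \emph{restriction} $\phi|_U$ lists, from left to right,
the maximal nonempty subwords of the parts of $\phi$ whose letters all lie in
$U$. Thus $\phi=(abaa)(abb)$ has $\phi|_{\{a\}}=(a)(aa)(a)$ and
$\phi|_{\{b\}}=(b)(bb)$. If $A_1$ and $A_2$ are sets of factorizations on
disjoint alphabets $S_1$ and $S_2$, put
\[
A_1*A_2=\{\phi \text{ on } S_1\cup S_2 \;:\;
\phi|_{S_1}\in A_1,\ \phi|_{S_2}\in A_2\}.
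\]

A set $A$ of factorizations with a weight $w$ has a \emph{Laguerre series}
$f_{A,w}(t)$, defined below. The main theorem of \cite{Taylor} is the product
rule
\[
f_{A_1*A_2,w}(t)=f_{A_1,w}(t)\,f_{A_2,w}(t).
\]
The idea of our proof is that the left side is built from certain universal
polynomials, which do not depend on $A_1$, $A_2$ or $w$. We may therefore
identify them in whichever example we like, and we choose the set of \emph{all}
factorizations on two letters.

Section~2 contains this proof and compares it with earlier work. In Section~3 we
apply the rule to vincular patterns.

\section{Laguerre polynomials and Laguerre series}

Let $l_0(t)=1$, $l_1(t)=t$, $l_2(t)=\frac12t^2-t,\ldots$ be the polynomials
given by
\begin{equation}\label{gf}
\sum_{k\ge0}l_k(t)\,x^k=e^{tx/(1+x)} .
\end{equation}
Up to the sign $(-1)^k$, they are the Laguerre polynomials with parameter $-1$.
Products of Laguerre polynomials were connected with derangements by Even and
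Gillis \cite{EG} and by Foata and Zeilberger \cite{FZ}. Gessel \cite{Gessel}
connected them with \emph{Carlitz words}, those in which neighboring letters
always differ. The next two definitions are Taylor's.

\begin{definition}
Let $A$ be a set of factorizations on $S$. A \emph{weight} on $A$ assigns an
element $w(\phi)$ of $\R[x_1,x_2,\ldots]$ to each member of $A$ and to each of
its restrictions, in such a way that
$w(\phi)=w(\phi|_U)\,w(\phi|_{S\setminus U})$ for all $\phi\in A$ and
$U\subseteq S$.
\end{definition}

\begin{definition}
The \emph{Laguerre series} of $A$ with weight $w$ is
\[
f_{A,w}(t)=\sum_{\phi\in A}w(\phi)\,l_{\parts(\phi)}(t),
\]
provided that this sum is defined as a formal power series.
\end{definition}

The coefficient of $t$ in $l_k$ is $\pm1$ for $k\ge1$, so the proviso says
exactly that each monomial in the $x_i$ occurs in $w(\phi)$ for only finitely
many $\phi\in A$.

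To pass from a Laguerre series to a count of words, let $\Phi$ be the linear map
$t^n\mapsto n!=\int_0^\infty e^{-t}t^n\,dt$, applied to the coefficient of each
monomial in the other variables. The following fact from \cite{Taylor} is needed
only for the applications.

\begin{proposition}\label{phi}
If $f_{A,w}$ is defined, then $\Phi(f_{A,w})$ is the total weight of the words
in $A$.
\end{proposition}

\begin{proof}
By \eqref{gf}, $\sum_k\Phi(l_k)x^k=\sum_n\bigl(x/(1+x)\bigr)^n=1+x$. So
$\Phi(l_k)$ is $1$ for $k\le1$ and $0$ for $k>1$.
\end{proof}

We come to the product rule, which is Theorem~2.5 of \cite{Taylor}.

\begin{theorem}\label{main}
Let $A_1$ and $A_2$ be sets of factorizations on disjoint alphabets $S_1$ and
$S_2$, and let $w$ be a weight on $A_1*A_2$, $A_1$ and $A_2$. If $f_{A_1,w}$ and
$f_{A_2,w}$ are defined, then so is $f_{A_1*A_2,w}$, and
\[
f_{A_1*A_2,w}(t)=f_{A_1,w}(t)\,f_{A_2,w}(t).
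\]
\end{theorem}

\begin{proof}
Fix factorizations $\alpha$ on $S_1$ and $\beta$ on $S_2$, with $i$ and $j$
parts. Restricting to $S_1$ and $S_2$ just cuts each part wherever the alphabet
changes. So the $\phi$ with restrictions $\alpha$ and $\beta$ are obtained, once
each, by interleaving the lists $\alpha$ and $\beta$ and then gluing any set of
neighboring pairs that come from different alphabets. Neither these choices nor
the resulting number of parts depends on what the words in the lists are. Hence
the finite sum of $l_{\parts(\phi)}(t)$ over these $\phi$ is a polynomial
$P_{i,j}(t)$ that depends only on $i$ and $j$. Grouping the members of $A_1*A_2$
by their restrictions gives
\begin{equation}\label{group}
f_{A_1*A_2,w}(t)=\sum_{\alpha\in A_1}\sum_{\beta\in A_2}
w(\alpha)\,w(\beta)\,P_{\parts(\alpha),\parts(\beta)}(t).
\end{equation}
(Both sides are defined, since a monomial has finitely many divisors and so
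occurs in finitely many of the products $w(\alpha)w(\beta)$.) It remains to show
that $P_{i,j}=l_il_j$.

Apply \eqref{group} to the sets of all factorizations on $\{a\}$ and on $\{b\}$,
with a factor $p$ in the weight for each $a$ and a factor $q$ for each $b$. Then
$A_1*A_2$ consists of all factorizations on $\{a,b\}$. On an alphabet whose
letters have total weight $s$, the factorizations with $k$ parts have total
weight $(s+s^2+\cdots)^k=\bigl(s/(1-s)\bigr)^k$. Using this for $s=p$, $q$ and
$p+q$, and then using \eqref{gf}, we get
\[
\sum_{i,j\ge0}P_{i,j}(t)\Bigl(\frac{p}{1-p}\Bigr)^{i}\Bigl(\frac{q}{1-q}\Bigr)^{j}
=\sum_{k\ge0}l_k(t)\Bigl(\frac{p+q}{1-p-q}\Bigr)^{k}
=e^{t(p+q)} .
\]
Put $p=x/(1+x)$ and $q=y/(1+y)$. The equation becomes
\[
\sum_{i,j\ge0}P_{i,j}(t)\,x^iy^j=e^{tx/(1+x)}\,e^{ty/(1+y)},
\]
and so $P_{i,j}=l_il_j$ by \eqref{gf}.
\end{proof}

For example, the factorizations with restrictions $(a)$ and $(b)$ are $(a)(b)$,
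$(b)(a)$, $(ab)$ and $(ba)$, and indeed $P_{1,1}=2l_2+2l_1=t^2=l_1^2$. Since
$P_{i,j}=l_il_j$ is an identity of polynomials, the rule also holds if the three
series are interpreted as absolutely convergent sums instead of formal ones.

Let us compare this with the proof in \cite{Taylor}, which has five steps:
\begin{enumerate}
\item[(i)] a sign-reversing involution gives the classical generating function
for Carlitz words \cite[2.4.16]{GJ};
\item[(ii)] Gessel's formula is deduced from it by means of $\Phi$;
\item[(iii)] the growth of $n!$ shows that the pairing $\Phi(fg)$ is
nondegenerate;
\item[(iv)] a bijection on three-letter Carlitz words, with (ii) and (iii),
expands $l_il_j$ in the basis $\{l_k\}$;
\item[(v)] a second bijection substitutes parts for letters in the
factorizations counted by that expansion.
\end{enumerate}
Our first paragraph is a light form of (v), and that idea is Taylor's. Steps
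(i)--(iv) are not needed. One could also bypass (ii)--(iv) by exponentiating the
formula in (i), which expresses the generating function of the nonempty Carlitz
words as a formal group law; such laws are the subject of Taylor's later work
\cite{TaylorFGL,TaylorThesis}. That route still has to enumerate Carlitz words
and match their factorizations with those in (v). The proof above enumerates
only unrestricted words.

Two other ingredients are borrowed. The Laguerre series $e^{tx}$ of all
factorizations on one letter appears as an example in \cite[Section~3]{Taylor},
and the substitution $p=x/(1+x)$ is the standard device for collapsing runs of
equal letters \cite[Section~III.7]{FS}. Our contribution is the observation that
the unrestricted case determines the whole product rule.

Because $(\phi|_U)|_V=\phi|_V$ for $V\subseteq U$, the theorem extends by
induction to any finite number of disjoint alphabets. The results on which the
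original proof rested now follow from it.

\begin{corollary}[Taylor \cite{Taylor}; Gessel \cite{Gessel}]\label{carlitz}
Let $n_k$ be the number of factorizations with $k$ parts, each a Carlitz word,
in which the letter $c$ occurs exactly $r_c$ times for $c=1,\ldots,m$ and no
other letter occurs. Then
\[
l_{r_1}(t)\cdots l_{r_m}(t)=\sum_k n_k\,l_k(t),
\]
and $\Phi(l_{r_1}\cdots l_{r_m})$ is the number of Carlitz words with these
letters.
\end{corollary}

\begin{proof}
Take $w=1$, and let the only member of $A_c$ be $(c)(c)\cdots(c)$, with $r_c$
parts. The factorizations in question form $A_1*\cdots*A_m$. Apply
Theorem~\ref{main} and Proposition~\ref{phi}.
\end{proof}

The integral for ``BANANA'' is the case $(r_1,r_2,r_3)=(1,2,3)$.

\section{Vincular patterns}

Let $\tau=1^{m_1}\ds\cdots\ds1^{m_n}$, where $n$ and the $m_i$ are positive
integers. A word or factorization \emph{contains} the vincular pattern $\tau$
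if, for some letter $c$, its parts have nonoverlapping subwords
$c^{m_1},\ldots,c^{m_n}$ occurring in that order. Otherwise it \emph{avoids}
$\tau$. Let $T$ be the linear map $u^k\mapsto l_k(t)$, applied coefficientwise
like $\Phi$. We recover Theorem~4.1 of \cite{Taylor}, written so that its
symmetry in $m_1,\ldots,m_n$ is visible.

\begin{theorem}
The sum of $x_{s_1}\cdots x_{s_l}$ over all words $s_1\cdots s_l$ on
$\{1,\ldots,k\}$ that avoid $\tau$ is
\[
\Phi\left(\prod_{c=1}^k\Bigl[e^{tx_c}-T\{G_\tau(x_c,u)\}\Bigr]\right),
\]
where
\[
G_\tau(x,u)=\frac{u}{(1+u)(1-x-ux)}
\prod_{i=1}^n\frac{(1+u)(1-x)\,x^{m_i}}{1-x-u(x-x^{m_i})}.
\]
\end{theorem}

\begin{proof}
A word avoids $\tau$ exactly when its restriction to each letter does. By
\eqref{gf}, the set of all one-letter factorizations, weighted by
$x^{\len(\phi)}$, has Laguerre series
$\sum_r l_r(t)\bigl(x/(1-x)\bigr)^r=e^{tx}$. In view of Theorem~\ref{main} and
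Proposition~\ref{phi}, we need only check that $G_\tau$ is the sum of
$x^{\len(\phi)}u^{\parts(\phi)}$ over the one-letter factorizations containing
$\tau$.

Write $\N$, with weight $ux$, for a letter that starts a new part, and $\C$,
with weight $x$, for one that continues a part. Nonempty one-letter
factorizations become the strings that begin with $\N$, and a subword of length
$m$ of a part becomes any symbol followed by $\C^{m-1}$. Locate the $n$ subwords
required by $\tau$ in turn, each ending as early as possible. This splits a
string containing $\tau$ uniquely into $n$ segments and an arbitrary tail. The
$i$th segment consists of one symbol, then any number of blocks $\C^e\N$ with
$0\le e<m_i-1$, and then $\C^{m_i-1}$. Such segments have total weight
\[
\frac{(1+u)x\cdot x^{m_i-1}}{1-u(x+\cdots+x^{m_i-1})}
=\frac{(1+u)(1-x)\,x^{m_i}}{1-x-u(x-x^{m_i})}.
\]
The tail contributes $1/(1-x-ux)$, and requiring the very first symbol to be
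$\N$ replaces one factor $1+u$ by $u$.
\end{proof}

\section{Questions and future directions}

We have not revisited the formula for cyclic pattern avoidance in
\cite[Section~5]{Taylor}, whose proof combines the product rule with the
orthogonality of the Laguerre polynomials. Can that formula, too, be read off
from an unrestricted case? One may ask the same about the linearization
coefficients for a general Laguerre parameter, studied in \cite{FZ}.

\end{document}
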